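\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\title{\textbf{The exit boundary of a homogeneous tree:\\ a short proof by exchangeability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Erg}{\operatorname{Erg}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Exch}{\mathscr{E}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Vershik and Malyutin that lists the ergodic central measures on the dynamic graph of a homogeneous tree. A symmetry of the tree, applied up to a first hitting time, reduces the problem to de Finetti's theorem for zeros and ones. Both inclusions in the theorem follow from this one reduction, and the critical value $1/2$ comes from the gambler's ruin problem.
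\end{abstract}

\section{Introduction}

The problem of finding all Markov chains with prescribed cotransition probabilities goes back to E.~B.~Dynkin's work on exit boundaries (see~\cite{Dy}). For the simple random walk on a homogeneous tree it was solved by A.~M.~Vershik and A.~V.~Malyutin~\cite{VM15}: the ergodic solutions are indexed by an end of the tree and a number $r\in[1/2,1]$. The purpose of this paper is to prove their theorem more simply.

We first recall the setting. Let $T=T_{q+1}$ be the tree in which every vertex has $q+1$ neighbours. Fix a root $o$, denote the distance by $d$, and put $|x|=d(o,x)$. The \emph{dynamic graph} $\D(T)$ has as vertices the pairs $(n,x)$ such that some walk of length $n$ leads from $o$ to $x$, and it has an edge from $(n,x)$ to $(n+1,y)$ whenever $x$ and $y$ are neighbours. Its infinite paths from $(0,o)$ are thus the infinite walks $(x_0=o,x_1,x_2,\dots)$ in $T$. From now on we call these \emph{paths} and keep the word \emph{walk} for finite ones. For a walk $w$ from $o$, let $[w]$ be the cylinder of paths beginning with~$w$.

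A Borel probability measure $\mu$ on the space of paths is \emph{central} if $\mu[w]$ depends only on the length and the last vertex of $w$. The extreme points of the convex set of central measures are called \emph{ergodic}. With the weak topology they form the \emph{exit boundary} $\Erg(\D(T))$.

We know of three earlier approaches to this boundary. The proof in~\cite{VM15} uses martingale convergence to express the transition probabilities of an ergodic measure as limits of ratios of path counts. It then uses transience to find a limiting end, proves that the transition probabilities are homogeneous, and treats degenerate measures (those vanishing on some cylinder) separately. The ergodicity of the listed measures is deduced from their rates of escape and the ergodic decomposition theorem. For the analogous problem on some nonhomogeneous trees, see~\cite{Wa}.

The second approach, which goes back to S.~A.~Molchanov~\cite{Mo}, separates time from space. On any finitely generated group, the nondegenerate ergodic central measures correspond to the minimal positive eigenfunctions of the Laplace operator \cite[Theorem~3.4]{VM18}. For lazy walks, A.~Dor-On, I.~Gekhtman and P.~Prudnikov~\cite{DGP} have recently described the whole minimal space-time Martin boundary in such terms. To obtain the explicit answer for a tree in this way, one still has to determine the degenerate part and the minimal eigenfunctions for every eigenvalue, the critical one included. The latter is a task for the Martin theory of trees (see~\cite{Ca,Wo}). The third approach is that of S.~P.~Lalley~\cite{La}, who found the space-time Martin boundary of lazy nearest-neighbour walks on free groups by saddle-point approximation; see the account in~\cite{DGP}.

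The proof below uses no martingales, Green functions, eigenfunctions, asymptotics of path counts, or integral decompositions. It does not need transience, convergence to the boundary, or time-homogeneity as intermediate steps, and the values $r=1/2$ and $r=1$ are not special cases. Apart from basic measure theory, we quote only the law of large numbers for coin tossing and the gambler's ruin formula. The case of de Finetti's theorem that we need is proved in full.

Several of the ideas are borrowed. The projection to $\Z$ along horospheres, and the fact that its records occur on a fixed ray, appear in~\cite{VM15}, where they are applied to the measures already known to be candidates. Reducing problems on central measures to de Finetti's theorem is a general programme of Vershik~\cite{V21}. Cutting a walk at a first hitting time is standard on trees~\cite{Ca,Wo}, and the invariance of minimal eigenfunctions along horospheres is classical for symmetric spaces (see~\cite{GJT}). What we have not found elsewhere is the direct derivation of exchangeability from centrality in Proposition~\ref{pro:exch}, and its use for both halves of the theorem.

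\section{The main theorem and some remarks}

\paragraph{Definition. The type of a walk and the measures $\lambda_{\omega,r}$.}
We identify an end $\omega\in\partial T$ with the geodesic ray $(v_0=o,v_1,v_2,\dots)$ leading to it. The space $\partial T$ is compact in the topology of pointwise convergence of rays. Every vertex has exactly one neighbour in the direction of $\omega$. We call the step to this neighbour an \emph{up-step}, and the steps to the other $q$ neighbours \emph{down-steps}. A walk has \emph{type} $(a,b)$ with respect to $\omega$ if it consists of $a$ up-steps and $b$ down-steps.

For $r\in[0,1]$, let $\lambda_{\omega,r}$ be the law of the Markov chain that starts at $o$ and takes the up-step with probability $r$ and each down-step with probability $(1-r)/q$. Thus, with the convention $0^0=1$,
\begin{equation}
\label{eq:lambda}
\lambda_{\omega,r}[w]=r^a\Bigl(\frac{1-r}{q}\Bigr)^b
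\qquad\text{for $w$ of type $(a,b)$.}
\end{equation}

\begin{theorem}[Vershik and Malyutin \cite{VM15}]
\label{thm:main}
Let $q\ge2$. Then
$$
\Erg(\D(T_{q+1}))=\bigl\{\lambda_{\omega,r}:\ \omega\in\partial T_{q+1},\ r\in[1/2,1]\bigr\},
$$
and $(\omega,r)\mapsto\lambda_{\omega,r}$ is a homeomorphism of $\partial T_{q+1}\times[1/2,1]$ onto this set.
\end{theorem}

\paragraph{Remarks.}
1. The assumption $q\ge2$ is needed only for the injectivity of the parametrization.

2. For $r<1/2$ the measure $\lambda_{\omega,r}$ is central but not ergodic. We return to this in Section~\ref{sec:phase}.

\section{The plan of the proof and the first lemmas}

\paragraph{Definition.}
For an end $\omega=(v_k)$, let $U_\omega$ be the set of paths that visit every vertex $v_k$. A probability measure $\mu$ on paths is \emph{$\omega$-exchangeable} if $\mu[w]$ depends only on the type of $w$ with respect to $\omega$. The convex set of these measures is denoted by $\Exch_\omega$.

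\medskip
The theorem will follow from three assertions.
\begin{itemize}
\item[I.] An ergodic central measure is concentrated on some $U_\omega$ (Lemma~\ref{lem:end}).
\item[II.] A central measure concentrated on $U_\omega$ belongs to $\Exch_\omega$ (Proposition~\ref{pro:exch}).
\item[III.] The extreme points of $\Exch_\omega$ are the measures $\lambda_{\omega,r}$ (Lemma~\ref{lem:deF}), and such a measure is concentrated on $U_\omega$ exactly when $r\ge1/2$ (Lemma~\ref{lem:ruin}).
\end{itemize}

Fix $\omega$. Given a vertex $x$, let $v_j$ be the last vertex of the ray on the geodesic segment $[o,x]$, and define the \emph{height} of $x$ by $h(x)=2j-|x|$. An up-step increases the height by $1$ and a down-step decreases it by~$1$. Suppose that a walk from $o$ to $x$ has type $(a,b)$ and length $n=a+b$. Then $h(x)=a-b$ and $j\le n$, so
\begin{equation}
\label{eq:dist}
d(x,v_n)=(|x|-j)+(n-j)=n-h(x)=2b.
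\end{equation}
In particular, the length and the last vertex determine the type. Hence \emph{every $\omega$-exchangeable measure is central}.

\begin{lemma}
\label{lem:ruin}
$\lambda_{\omega,r}(U_\omega)=1$ if and only if $r\ge1/2$.
\end{lemma}

\begin{proof}
Since $h(v_k)=k$ and $h(x)\le j$ in the notation above, a path visits $v_k$ if and only if its height reaches $k$. Under $\lambda_{\omega,r}$ the height is the random walk on $\Z$ with steps $+1$ and $-1$ of probabilities $r$ and $1-r$. By the gambler's ruin formula \cite[Ch.~XIV, \S2]{Fe}, this walk reaches a level $k\ge1$ with probability $1$ if $r\ge1/2$, and with probability $(r/(1-r))^k<1$ otherwise.
\end{proof}

\begin{lemma}
\label{lem:end}
For every ergodic central measure $\mu$ there is an end $\omega$ such that $\mu(U_\omega)=1$.
\end{lemma}

\begin{proof}
We first check that almost every path is unbounded. Let $B$ be the ball $\{x:|x|\le R\}$, take a vertex $z$ with $|z|=R+1$, and put $L=4R+2$. If $x,y\in B$ are joined by a walk of length $L$, then they are joined by such a walk passing through $z$. Indeed, $L-d(x,z)-d(z,y)$ is nonnegative and even, and the spare steps can be spent going back and forth along an edge. There are at most $(q+1)^L$ walks of length $L$ from $x$ to $y$, and by centrality they are equally likely continuations of any given walk from $o$ to $x$. Hence the probability $p_k$ of staying in $B$ during the first $kL$ steps satisfies
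$$
p_{k+1}\le\bigl(1-(q+1)^{-L}\bigr)p_k.
$$
So $p_k\to0$, and almost every path leaves every ball.

Next we recall the zero--one law. Call a Borel set $A$ of paths a \emph{tail event} if, of any two paths that eventually coincide, it contains both or neither. If $w$ and $w'$ have the same length and last vertex, then replacing $w$ by $w'$ is a bijection $[w]\to[w']$ that preserves $\mu$ (since it does so on cylinders) and preserves membership in $A$. If $0<\mu(A)<1$, conditioning on $A$ and on its complement therefore writes $\mu$ as a proper convex combination of two different central measures. Thus $\mu(A)$ is $0$ or $1$.

Now let $A_v$ be the tail event that the path visits infinitely many different vertices of the subtree $\{x: v\in[o,x]\}$. We have shown that $\mu(A_o)=1$. Each $A_v$ is the union of the events $A_u$ over the neighbours $u$ of $v$ with $|u|=|v|+1$. By the zero--one law we can therefore choose, vertex by vertex, a ray $\omega=(v_k)$ with $\mu(A_{v_k})=1$ for all $k$. Every path in $A_{v_k}$ passes through $v_k$, so $\mu(U_\omega)=1$.
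\end{proof}

\section{Exchangeability}

The next proposition is the main step. It does not assume ergodicity, and this is why it serves for both inclusions in the theorem.

\begin{proposition}
\label{pro:exch}
If $\mu$ is central and $\mu(U_\omega)=1$, then $\mu$ is $\omega$-exchangeable.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be walks from $o$ of the same type, with length $n$ and last vertices $x$ and $x'$. By~\eqref{eq:dist}, $d(x,v_n)=d(x',v_n)$. Since the tree is homogeneous, it has an automorphism $g$ that fixes $v_n$ and takes $x$ to $x'$.

Let $\Gamma_x$ be the countable set of walks that start at $x$ and stop on their first visit to $v_n$; if $x=v_n$, it consists of the walk of length zero. Then $g$ maps $\Gamma_x$ bijectively onto $\Gamma_{x'}$. Almost every path visits $v_n$, and no path does so before time $n$. Hence the cylinders $[w\gamma]$, $\gamma\in\Gamma_x$, partition $[w]$ up to a null set, and likewise for $w'$ and $\Gamma_{x'}$. The concatenations $w\gamma$ and $w'g(\gamma)$ have the same length and both end at $v_n$. By centrality,
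\[
\mu[w]=\sum_{\gamma\in\Gamma_x}\mu[w\gamma]
      =\sum_{\gamma\in\Gamma_x}\mu[w'g(\gamma)]=\mu[w'].\qedhere
\]
\end{proof}

\section{The list of ergodic measures and its topology}

The following lemma is de Finetti's theorem for zeros and ones, written in our notation. We include a standard proof, whose first half is the argument of Choquet and Deny~\cite{CD} and of Doob, Snell and Williamson~\cite{DSW}.

\begin{lemma}
\label{lem:deF}
The extreme points of $\Exch_\omega$ are the measures $\lambda_{\omega,r}$, $r\in[0,1]$.
\end{lemma}

\begin{proof}
For $\mu\in\Exch_\omega$, put $m(a,b)=\mu[w]$, where $w$ has type $(a,b)$. This identifies $\Exch_\omega$ affinely with the set of nonnegative solutions of
\begin{equation}
\label{eq:rec}
m(a,b)=m(a+1,b)+q\,m(a,b+1),\qquad a,b\ge0,
\end{equation}
normalized by $m(0,0)=1$. By~\eqref{eq:lambda} and~\eqref{eq:rec}, we have $\mu=\lambda_{\omega,r}$ if and only if
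\begin{equation}
\label{eq:geom}
m(a+1,b)=r\,m(a,b)\qquad\text{for all $a,b\ge0$.}
\end{equation}

Let $m$ be extreme, and put $r=m(1,0)$. As functions of $(a,b)$, the two summands in~\eqref{eq:rec} are themselves nonnegative solutions of~\eqref{eq:rec}, with values $r$ and $1-r$ at $(0,0)$. If $0<r<1$, then normalizing them writes $m$ as a convex combination, and extremality gives~\eqref{eq:geom}. If $r$ is $0$ or $1$, then one summand vanishes at $(0,0)$, hence everywhere, and~\eqref{eq:geom} holds again.

Conversely, let $\lambda_{\omega,r}=\frac12(\mu+\mu')$ with $\mu,\mu'\in\Exch_\omega$, and let $m$ correspond to $\mu$. Let $\varepsilon_i$ be the indicator that the $i$th step is an up-step. For $w$ of type $(a,b)$ and $k\ge0$, summing over the $k$ steps that follow $w$ and iterating~\eqref{eq:rec} gives
$$
\int_{[w]}\varepsilon_{a+b+k+1}\,d\mu
=\sum_{l=0}^k\binom kl q^l\,m(a+1+k-l,\,b+l)=m(a+1,b).
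$$
By the law of large numbers, the averages of the $\varepsilon_i$ tend to $r$ almost everywhere for $\lambda_{\omega,r}$, and hence for $\mu\le2\lambda_{\omega,r}$. Averaging over $0\le k<N$ and letting $N\to\infty$, we obtain~\eqref{eq:geom}. Thus $\mu=\mu'=\lambda_{\omega,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be an ergodic central measure. By Lemma~\ref{lem:end} it is concentrated on some $U_\omega$, and by Proposition~\ref{pro:exch} it lies in $\Exch_\omega$. Since $\Exch_\omega$ consists of central measures, $\mu$ is extreme in $\Exch_\omega$. So $\mu=\lambda_{\omega,r}$ by Lemma~\ref{lem:deF}, and $r\ge1/2$ by Lemma~\ref{lem:ruin}.

Conversely, let $r\ge1/2$ and $\lambda_{\omega,r}=\frac12(\mu+\mu')$ with $\mu,\mu'$ central. By Lemma~\ref{lem:ruin} both $\mu$ and $\mu'$ are concentrated on $U_\omega$, so by Proposition~\ref{pro:exch} both lie in $\Exch_\omega$. By Lemma~\ref{lem:deF} they are equal. Thus $\lambda_{\omega,r}$ is ergodic.

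Finally, by~\eqref{eq:dist}, the type of a given walk of length $n$ from $o$ depends on $\omega$ only through $v_n$. Hence~\eqref{eq:lambda} is continuous in $(\omega,r)$ for every $w$, and the parametrization is weakly continuous. For $q\ge2$ and $r\ge1/2$ we have $r>(1-r)/q$. The unique most probable walk of length $n$ is therefore $(v_0,\dots,v_n)$, and its probability is $r^n$, so the measure determines $\omega$ and $r$. A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.
\end{proof}

\section{The phase transition}
\label{sec:phase}

Let $q\ge2$. Under each measure listed in Theorem~\ref{thm:main}, exactly one of the possible first steps has probability at least $1/2$. Under $\lambda_{\omega,r}$ with $r<1/2$, the number of such steps is $0$ or $q$. So this measure does not occur in the list under any other parameters, and it is not ergodic. This is the phase transition discovered in~\cite{VM15}.

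The proof shows where the transition comes from. The measure $\lambda_{\omega,r}$ is extreme among the $\omega$-exchangeable measures for every $r$. When $r\ge1/2$, its paths visit the whole ray leading to $\omega$, and this forces every central component of the measure to be $\omega$-exchangeable as well. When $r<1/2$, the height drifts to $-\infty$, almost every path visits only a finite part of the ray, and this constraint on the components disappears.

\end{document}
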